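\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{prob}{\textbf{Problem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\jj}{\mathrm j}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lsm}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title[Hartree equation in the critical weighted space]{Large data scattering for the defocusing mass subcritical Hartree equation in the critical weighted space}
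\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing Hartree equation
\[
i\partial_tu+\tfrac12\Delta u=(|x|^{-\gamma}*|u|^2)u,\qquad x\in\R^d,\quad d\ge3,
\]
is globally well-posed and scatters for all data in the scaling critical weighted space $\F\dot H^{1-\gamma/2}$, for every $\frac43\le\gamma<2$. This is the whole interval from the Strauss type exponent up to the mass critical one. Neither symmetry nor finite mass is assumed, and the scattering size is polynomial in the norm of the data. Masaki obtained scattering in this space under an a priori bound on the critical norm, and our theorem removes that hypothesis in this range. The proof constructs a scale invariant modification of the pseudo conformal energy which decreases from each dyadic time scale to the next.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the defocusing Schr\"odinger equation with Hartree nonlinearity,
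\begin{equation}\label{eq:H}
\left\{\begin{aligned}
&i\partial_tu+\tfrac12\Delta u=(|x|^{-\gamma}*|u|^2)u,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where $u:\R\times\R^d\to\mathbb C$, $d\ge3$ and $1<\gamma<2$. These are the exponents for which the equation is both short range and mass subcritical. Write
\[
V[f]:=|x|^{-\gamma}*|f|^2,\qquad D(f):=\int V[f]|f|^2\dd x,\qquad S(t):=e^{\frac12it\Delta}.
\]
Smooth solutions conserve the mass $\norm u_2^2$ and the energy $\frac12\norm{\nabla u}_2^2+\frac12D(u)$, and they obey the pseudo conformal law
\begin{equation}\label{eq:pclaw}
\frac{\mathrm d}{\mathrm dt}\Big(\norm{(x+it\nabla)u}_2^2+t^2D(u)\Big)=(2-\gamma)\,t\,D(u).
\end{equation}
The symmetry $u\mapsto\lambda^{(d+2-\gamma)/2}u(\lambda^2t,\lambda x)$ preserves the norm of the data in
\[
\F\dot H^s:=L^2(\R^d;|x|^{2s}\dd x),\qquad s:=1-\frac\gamma2\in\Big(0,\frac12\Big).
\]
The letter $s$ has this meaning throughout. The mass corresponds to the weight $1$ and \eqref{eq:pclaw} to the weight $|x|$, so neither controls the critical norm. This leads to the following question.

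\begin{prob}
Does a defocusing Schr\"odinger equation scatter for all data in its critical space, when no conservation law is available at that scaling?
\end{prob}

For the power nonlinearity, the question goes back to Bourgain \cite{Bou} and Kenig and Merle \cite{KM}. Below the mass critical exponent, Killip, Masaki, Murphy and Visan \cite{KMMV} showed that a solution scatters provided that its critical weighted norm stays bounded. Masaki \cite{Mas} proved the corresponding conditional theorem for \eqref{eq:H}. Shen and Wu \cite{SW24} removed the a priori bound from the global existence part of \cite{KMMV} for the radial 3D quadratic equation, and their paper is the starting point of this one. It does not address scattering, and it points out the difficulty of covering all mass subcritical exponents.

We solve the problem for \eqref{eq:H} on the whole interval $\frac43\le\gamma<2$. Let $\norm f_Y:=\norm{V[f]}_\infty^{1/2}$. By a solution on an interval $I\ni0$ we mean a function $u\in L^2_{\rm loc}(I;Y)$ with $S(-t)u\in C(I;\F\dot H^s)$ which satisfies Duhamel's formula.

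\begin{thm}\label{thm:main}
Let $d\ge3$ and $\frac43\le\gamma<2$. For every $u_0\in\F\dot H^s(\R^d)$, the equation \eqref{eq:H} has a unique solution on $\R$, and
\begin{equation}\label{eq:main}
\int_\R\big\||x|^{-\gamma}*|u(t)|^2\big\|_\infty\dd t\le C(d,\gamma)\big(1+\norm{u_0}_{\F\dot H^s}\big)^{10/s^2}.
\end{equation}
There exist $u_\pm\in\F\dot H^s$ such that
\[
\lim_{t\to\pm\infty}\norm{S(-t)u(t)-u_\pm}_{\F\dot H^s}=0 .
\]
The maps $u_0\mapsto u_\pm$ are Lipschitz on bounded subsets of $\F\dot H^s$.
\end{thm}

Our main a priori estimate holds for all $1<\gamma<2$. In the rest of the short range it gives scattering in a weaker topology, still under the critical weight.

\begin{thm}\label{thm:L2}
Let $d\ge3$, $1<\gamma<\frac43$ and $u_0\in L^2\cap\F\dot H^s$. Then the global $L^2$ solution of \eqref{eq:H} satisfies $D(u(t))\le C(u_0)|t|^{-\gamma}$ for $|t|\ge1$, and $S(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$.
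\end{thm}

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item The value $\gamma=\frac43$ plays the role of the Strauss exponent: it is where the decay furnished by \eqref{eq:pclaw} becomes scale invariant. We do not prove scattering in the critical topology below it.
\item As $\gamma\to2$ the weight $s$ tends to zero, so Theorem \ref{thm:main} meets the $L^2$ theorem of \cite{MMRZ} for $\gamma=2$. After the pseudo conformal transform, the data are then almost a full derivative rougher than the energy. In \cite{SW24} the gap is half a derivative, and it is recovered from local smoothing and radial symmetry.
\item The proof uses that the nonlinearity is a polynomial in $u$ and $\bar u$. No power nonlinearity $|u|^pu$ with $\frac2d<p<\frac4d$ has this property, and we make no claim about those equations.
\end{enumerate}
\end{remark}

\subsection{Historical background}
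\subsubsection{The mass subcritical Hartree equation}
The Cauchy theory was founded by Ginibre and Velo \cite{GV}. For data in $\Sigma=H^1\cap\F H^1$, Hayashi and Tsutsumi \cite{HT} proved scattering in $\Sigma$ when $\gamma>\frac43$, and scattering in $L^2$ when $\gamma>1$. Hayashi and Ozawa \cite{HO} developed the theory in weighted $L^2$ spaces without derivatives. See \cite{Lee} for the regularity of the scattering map and \cite{MT} for the Choquard equation. These large data results rest on the finiteness of the pseudo conformal energy. To our knowledge, the only earlier large data theorem at the critical weight is the conditional one in \cite{Mas}.

\subsubsection{The mass subcritical power NLS}
The $L^2$ scattering of $\Sigma$ data is due to Tsutsumi and Yajima \cite{TY}. Scattering in $\Sigma$ holds down to and including the Strauss exponent \cite{CW,NO}, and slightly below it on bounded sets of data \cite{BFGO}. Shen and Wu \cite{SW23} reached some fractional weights by an almost conservation law for the pseudo conformal energy.

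\subsubsection{Mass supercritical equations}
For the 3D cubic NLS, Su and Zhao \cite{SZ} proved scattering in every subcritical Sobolev space, extending a radial theorem of Dodson \cite{Dod19}. Chen, Shen, Su, Wu and Zhao \cite{CSSWZ} reached the critical space for radial data.

\subsection{Ideas of proof}
We describe the four main points.

$\bullet$ \textit{Room at the critical regularity.} As in \cite{SW23,SW24}, we apply the pseudo conformal transform. It leads to
\[
i\partial_tU+\tfrac12\Delta U=t^{-2s}V[U]U,\qquad U(t)\in\dot H^s,
\]
which has to be solved down to $t=0$. As in \cite{CSSWZ}, we rescale each dyadic time interval to a fixed one. If the critical norm is bounded, the frequencies below $N$ carry energy $O(N^{2-2s})$. A wave of frequency $N$ is hardly accelerated, in unit time, by a field whose energy is much smaller than $N^2$. So there is a spare factor $N^{-2s}$ even though the data are critical. For small $s$ this factor cannot pay for a subdivision into intervals of local existence.

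$\bullet$ \textit{Interaction estimates on the whole interval.} We borrow from Su and Zhao \cite{SZ} the idea of pairing a high frequency wave with the \emph{energy} density of the low frequencies, through a weight of narrow spectrum. We also follow them in closing the estimate by a linear recursion in frequency, a device which goes back to Dodson \cite{Dod12,Dod19}. The difficulty specific to $\gamma<2$ is that the energy does not bound the integral of the potential along a ray by a small quantity, so the potential cannot be treated as a forcing term. We keep it in the equation for each frequency piece, so that only the force $\nabla V$ and commutators appear. We then estimate everything in $L^2$ spaces weighted by
\[
W=|x|^{-\gamma-1}*|U|^2 .
\]
This is an $A_1$ weight whose constant does not depend on $U$. The weighted norms are controlled by interaction Morawetz functionals \cite{CKSTT04,PV} with a weight close to $|x|^{1+\nu}$.

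$\bullet$ \textit{A monotone critical functional.} We use a modified energy in the spirit of \cite{CKSTT02}. It is the energy below a moving frequency and the $\dot H^s$ norm above it. Its symbol is chosen so that the motion of the cutoff dissipates at every frequency. The nonlinear error turns out to be a small multiple of this dissipation, so errors do not accumulate over the infinitely many dyadic intervals.

$\bullet$ \textit{From dissipation to scattering.} As for $\Sigma$ data at the Strauss exponent \cite{CW,NO}, finiteness of the total dissipation makes the solution small on most time scales. A linear recursion then sums the contributions of all scales.

\subsection{Organization of the paper}
Section \ref{sec:prel} collects notation and tools. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Theorem \ref{thm:L2} is proved in the appendix.

\section{Preliminaries}\label{sec:prel}

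\subsection{Basic notation}
Implicit constants depend only on $d$ and $\gamma$. We put $2^*=\frac{2d}{d-2}$, $\langle f,g\rangle=\int f\bar g$, and $\jj[f]=\im(\bar f\nabla f)$. The spectrum of $f$ is the support of $\widehat f$, the multiplier with symbol $b$ is $T_b$, and $\M$ is the Hardy--Littlewood maximal operator.

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $L>0$, the operator $P_{\le L}$ has symbol $\chi(|\xi|/L)$, and $P_{>L}=1-P_{\le L}$. For dyadic $K$, let $P_K=P_{\le K}-P_{\le K/2}$. We write $f_{\le L}$, $f_{>L}$, $f_K$ for the corresponding pieces of $f$. Sums over $K$ and $H$ are dyadic. We also set
\[
w=|x|^{-\gamma},\qquad k=|x|^{-\gamma-1},\qquad W[f]=k*|f|^2,\qquad \theta_L=L^d(1+L|x|)^{-d-1}.
\]
For a weight $\varpi$, let $\norm f_\varpi^2=\int\varpi|f|^2$. Note that $\norm f_{W[g]}=\norm g_{W[f]}$. By the Cauchy--Schwarz inequality,
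\begin{equation}\label{eq:cross}
\iint k(x-y)|f_1f_2|(y)\,|f_3f_4|(x)\dd x\dd y\le\norm{f_1}_{W[f_4]}\norm{f_3}_{W[f_2]},
\end{equation}
and the same holds with $(w,V)$ in place of $(k,W)$.

\subsection{Useful lemmas}
A \emph{Riesz weight} is a function $\varpi=|x|^{-\alpha}*\lambda$, where $0<\alpha<d$ and $\lambda\neq0$ is a finite positive measure. Only finitely many values of $\alpha$, determined by $\gamma$, will occur. Since $\M(|x|^{-\alpha})\lsm|x|^{-\alpha}$, we have
\begin{equation}\label{eq:A1}
\theta_L*\varpi\lsm\M\varpi\lsm\varpi,
\end{equation}
uniformly in $\lambda$ and $L$.

\begin{lem}[Weighted estimates]\label{lem:weight}
Uniformly over Riesz weights $\varpi$, the following hold.
\begin{enumerate}
\item $\M$ is bounded on $L^2(\varpi)$ and on $L^2(1/\varpi)$.
\item $\norm{f_{>L}}_\varpi^2\lsm\sum_{K>L}\norm{f_K}_\varpi^2$ for dyadic $L$.
\item $\norm{f_{\le L}}_\varpi+\norm{f_{>L}}_\varpi\lsm\norm f_\varpi$ and $\norm{\nabla f_K}_\varpi\sim K\norm{f_K}_\varpi$. If $f$ has spectrum in $\{|\xi|\lsm L\}$, then $\norm{\nabla f}_\varpi\lsm L\norm f_\varpi$.
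\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:A1}, $\varpi$ and $1/\varpi$ are $A_2$ weights with uniform constants. So (1) is Muckenhoupt's theorem \cite[Chapter V]{Ste}, and (2) follows from the Littlewood--Paley inequality for $A_2$ weights \cite{Kur}. If $T$ is a convolution whose kernel is $O(\theta_L)$, then $|Tf|^2\lsm\theta_L*|f|^2$. Together with \eqref{eq:A1}, this gives (3).
\end{proof}
When $\lambda$ is a Dirac mass, the lemma gives pointwise bounds such as $W[f_{\le L}]\lsm W[f]$ and $V[\nabla f_{\le L}]\lsm L^2V[f_{\le L}]$. We use these without comment. We also need Hardy's inequality, valid for $d\ge3$ and $\nu>0$:
\begin{equation}\label{eq:hardy}
\int|x|^{\nu-3}|f|^2\dd x\lsm_\nu\int|x|^{\nu-1}|\nabla f|^2\dd x.
\end{equation}

\begin{lem}[Bounds for the potential]\label{lem:pot}
The functional $D^{1/4}$ is a translation invariant norm, $D(f)\lsm\norm f_{\dot H^{\gamma/4}}^4$, and $\int V[f]|g|^2\le D(f)^{1/2}D(g)^{1/2}$. For $R>0$,
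\begin{gather}
\int_{|x-y|\ge R}w(x-y)|f(y)|^2\dd y\lsm R^{s-1}D(f)^{1/2},\label{eq:far}\\
\norm f_Y^2\lsm R^{2s}\norm{\nabla f}_2^2+R^{s-1}D(f)^{1/2},\label{eq:Yenergy}\\
\norm f_Y\lsm\norm f_2^s\norm f_{2^*}^{1-s}.\label{eq:Yinterp}
\end{gather}
If $f$ has spectrum in $\{|\xi|\lsm L\}$, then
\begin{equation}\label{eq:Ybern}
\norm f_Y\lsm L^{1-s}\norm f_2,\qquad \norm f_\infty^2\lsm L^{d-\gamma}\norm f_Y^2,\qquad\norm{W[f]}_\infty\lsm L\norm f_Y^2.
\end{equation}
\end{lem}
\begin{proof}
We have $\int V[f]|g|^2=c\int(\tilde w*|f|^2)(\tilde w*|g|^2)$ with $\tilde w=|x|^{-(d+\gamma)/2}$. The first assertions follow from this and from the inequalities of Minkowski, Hardy--Littlewood--Sobolev and Sobolev. A ball of radius $R$ contains mass at most $CR^{\gamma/2}D(f)^{1/2}$, and summation over dyadic shells gives \eqref{eq:far}. The region $|x-y|<R$ contributes $O(R^{2s}\norm f_{2^*}^2)$ to $V[f](x)$, by H\"older's inequality. This proves \eqref{eq:Yenergy}. Bounding the outer region by $R^{-\gamma}\norm f_2^2$ instead and optimizing in $R$, we get \eqref{eq:Yinterp}, and hence the first bound in \eqref{eq:Ybern}. The other two follow from $|f|^2\lsm\theta_L*|f|^2$, since $\theta_L\lsm L^{d-\gamma}w$ and $k*\theta_L\lsm\min\{k,L^{\gamma+1}\}\le Lw$.
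\end{proof}

The next lemma is a case of the known fact that bounded Riesz potentials are Sobolev multipliers, see \cite{MS}. We include the short proof.

\begin{lem}[Multiplier estimate]\label{lem:mult}
For $0\le\sigma<\frac12$,
\[
\norm{(w*(f\bar g))h}_{\dot H^\sigma}\lsm_\sigma\norm f_Y\norm g_Y\norm h_{\dot H^\sigma}.
\]
\end{lem}
\begin{proof}
Assume $\norm f_Y=\norm g_Y=1$ and put $Q=w*(f\bar g)$. Then $|Q|\le w*|fg|\le1$, which settles $\sigma=0$. For $0<2\sigma<1$, homogeneity gives $\int|w(x)-w(y)||x-y|^{-d-2\sigma}\dd y=C|x|^{-\gamma-2\sigma}$ with $C<\infty$. Therefore
\[
\int\frac{|Q(x)-Q(y)|^2}{|x-y|^{d+2\sigma}}\dd y\lsm\varpi(x),\qquad\varpi:=|x|^{-\gamma-2\sigma}*|fg|.
\]
By the characterization of $\dot H^\sigma$ by differences, it remains to show $\norm h_\varpi\lsm\norm h_{\dot H^\sigma}$. As $\gamma+2\sigma<d$, we have $|\nabla|^{-2\sigma}\varpi=c\,w*|fg|\lsm1$. Schur's test with the function $\varpi^{1/2}$ then shows that $\varpi^{1/2}|\nabla|^{-2\sigma}\varpi^{1/2}$ is bounded on $L^2$, which is the required inequality.
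\end{proof}

\subsection{Linear Schr\"odinger equations}
We use the endpoint Strichartz estimate $\norm{S(t)f}_{L^2(\R;L^{2^*})}\lsm\norm f_2$ of \cite{KT}.

\begin{lem}\label{lem:lin}
For every bounded interval $I$,
\begin{equation}\label{eq:linloc}
\norm{S(t)f}_{L^2(I;Y)}\lsm|I|^{s/2}\norm f_2.
\end{equation}
Moreover, $\int_0^\infty t^{-2s}\norm{S(t)f}_Y^2\dd t\lsm\norm f_{\dot H^s}^2$.
\end{lem}
\begin{proof}
The first bound follows from \eqref{eq:Yinterp} and the Strichartz estimate. Combining it with \eqref{eq:Ybern}, we obtain
\[
T^{-s}\norm{S(t)f_K}_{L^2([T,2T];Y)}\lsm\min\big\{(K\sqrt T)^{1-2s},(K\sqrt T)^{-s}\big\}K^s\norm{f_K}_2 .
\]
Schur's test in the dyadic variables $K$ and $T$ gives the second bound.
\end{proof}

\subsection{Pseudo conformal transform}
For $t>0$ let
\[
U(t,x)=\TT u(t,x):=(it)^{-d/2}e^{\frac{i|x|^2}{2t}}\,\overline{u\big(\tfrac1t,\tfrac xt\big)}.
\]
The explicit formula for $S(t)$ shows that $\TT[S(\cdot)\phi](t)=S(t)\F^{-1}\bar\phi$. With $\tau=1/t$, it follows that
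\begin{equation}\label{eq:dict}
\begin{gathered}
\norm{U(t)}_{\dot H^s}=\norm{S(-\tau)u(\tau)}_{\F\dot H^s}=\tau^s\norm{e^{-\frac{i|x|^2}{2\tau}}u(\tau)}_{\dot H^s},\\
D(U(t))=\tau^\gamma D(u(\tau)),\qquad\int_0^\infty t^{-2s}\norm{U(t)}_Y^2\dd t=\int_0^\infty\norm{u(\tau)}_Y^2\dd\tau .
\end{gathered}
\end{equation}
If $u$ solves \eqref{eq:H}, then
\begin{equation}\label{eq:U}
i\partial_tU+\tfrac12\Delta U=\mu(t)V[U]U,\qquad\mu(t):=t^{-2s}.
\end{equation}
This equation, the $\dot H^s$ norm, and the last integral in \eqref{eq:dict} are invariant under
\begin{equation}\label{eq:scale}
U(t,x)\mapsto\lambda^{\frac d2-s}U(\lambda^2t,\lambda x).
\end{equation}

\section{Global well-posedness and scattering}\label{sec:proof}

\subsection{Local theory and reduction to smooth solutions}\label{sec:local}
Lemmas \ref{lem:mult} and \ref{lem:lin}, together with \eqref{eq:dict} and time reversal, give
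\begin{equation}\label{eq:lwp}
\begin{gathered}
\norm{S(t)\phi}_{L^2(\R;Y)}\lsm\norm\phi_{\F\dot H^s},\\
\norm{S(-t)[(w*(f\bar g))h]}_{\F\dot H^s}\lsm\norm f_Y\norm g_Y\norm{S(-t)h}_{\F\dot H^s}.
\end{gathered}
\end{equation}
Define $\norm u_{X(I)}:=\sup_{t\in I}\norm{S(-t)u(t)}_{\F\dot H^s}+\norm u_{L^2(I;Y)}$.

\begin{prop}\label{prop:local}
Let $u$ and $v$ be solutions of \eqref{eq:H} on $I\ni0$. Then
\begin{equation}\label{eq:gronwall}
\sup_{t\in I}\norm{S(-t)u(t)}_{\F\dot H^s}\le\norm{u(0)}_{\F\dot H^s}\exp\big(C\norm u_{L^2(I;Y)}^2\big).
\end{equation}
If $\norm u_{X(I)},\norm v_{X(I)}\le B$, then $\norm{u-v}_{X(I)}\le C(B)\norm{u(0)-v(0)}_{\F\dot H^s}$.
\end{prop}
\begin{proof}
The first claim follows from \eqref{eq:lwp} and Gronwall's inequality. For the second, let $I'\ni t'$ be a subinterval on which $u$ and $v$ have $L^2_tY$ norm at most $\varepsilon$. By \eqref{eq:lwp} and Minkowski's inequality,
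\[
\norm{u-v}_{X(I')}\lsm\norm{S(-t')(u-v)(t')}_{\F\dot H^s}+(\varepsilon^2+\varepsilon B)\norm{u-v}_{X(I')}.
\]
Choose $\varepsilon=\varepsilon(B)$ small and iterate over $O_B(1)$ such intervals.
\end{proof}

Data in $H^\infty$ give global solutions in $C^1(\R;H^\infty)$, by the conservation laws and persistence of regularity \cite{GV,Caz}. All derivatives of $V[u]$ are then bounded on compact time intervals, so Schwartz data give solutions in $C^1(\R;\mathcal S)$. By Proposition \ref{prop:local}, the task is to prove \eqref{eq:main} for these. Until Section \ref{sec:end}, $U$ denotes a nonzero Schwartz solution of \eqref{eq:U}, and we abbreviate $V=V[U]$ and $W=W[U]$. The restriction $\gamma\ge\frac43$ is not used before Section \ref{sec:size}.

\subsection{Key nonlinear estimates}
The estimates in this subsection hold at each fixed time. Let $\kappa=2^{-12}$, and for dyadic $K$ define
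\begin{equation}\label{eq:R}
R_K:=\sum_{H\ge\kappa K}H^{-1}\norm{U_H}_W+K^{-1}\norm{U_{>\kappa K}}_{W[U_{\le K/\kappa}]}.
\end{equation}
By Lemma \ref{lem:weight},
\begin{equation}\label{eq:Ruse}
\norm{U_{>L}}_{W[U_{\le L'}]}\lsm KR_K\qquad\text{if }L\ge2\kappa K\text{ and }L'\le4K.
\end{equation}
The inequality $|w(x)-w(y)|\le\gamma|x-y|(k(x)+k(y))$ gives
\begin{equation}\label{eq:Vlip}
|V(x)-V(y)|\lsm|x-y|\big(W(x)+W(y)\big),\qquad|\nabla V|\lsm W.
\end{equation}
With \eqref{eq:A1}, it also gives $|P_{>L}w|\lsm L^{-1}k$. Since $V_{>L}=(P_{>L}w)*(|U|^2-|U_{\le L/8}|^2)$, we conclude that
\begin{equation}\label{eq:Vhigh}
|V_{>L}|\lsm L^{-1}W[U_{>L/8}]^{1/2}W^{1/2}\lsm L^{-1}W .
\end{equation}

We call a symbol $b$ \emph{adapted to $K$} if it is supported in $|\xi|\le8K$, is constant on $|\xi|\le K/8$, and satisfies $|\partial^\alpha b|\lsm_\alpha K^{-|\alpha|}$ for all $\alpha$.

\begin{lem}[Commutator estimate]\label{lem:comm}
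If $b$ is adapted to $K$, then
\begin{equation}\label{eq:comm}
\norm{[T_b,V]U}_{1/W}\lsm R_K.
\end{equation}
If in addition $b$ is real and supported in $K/2\le|\xi|\le2K$, then
\begin{equation}\label{eq:quad}
|\im\langle VU,T_bU\rangle|\lsm KR_K^2 .
\end{equation}
\end{lem}
\begin{proof}
We split $U$ into three frequency ranges.

By \eqref{eq:Vlip}, $|[T_b,V]g|\lsm K^{-1}(W\M g+\M(Wg))$ for any $g$. So Lemma \ref{lem:weight} yields $\norm{[T_b,V]g}_{1/W}\lsm K^{-1}\norm g_W$. This handles $g=U_H$ for $K/64<H\le64K$.

For $H>64K$ we have $[T_b,V]U_H=T_b(V_{>H/8}U_H)$. By \eqref{eq:Vhigh}, its norm in $L^2(1/W)$ is $O(H^{-1}\norm{U_H}_W)$.

For $g=U_{\le K/64}$ we have $[T_b,V]g=(T_b-b(0))(V_{>K/32}\,g)$. By \eqref{eq:Vhigh} and \eqref{eq:Ruse}, its norm is at most $CK^{-1}\norm g_{W[U_{>K/256}]}=CK^{-1}\norm{U_{>K/256}}_{W[g]}\lsm R_K$. This proves \eqref{eq:comm}.

For \eqref{eq:quad}, let $\widetilde P=P_{K/2}+P_K+P_{2K}$, so that $T_b=\widetilde PT_b$. Then
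\[
2i\im\langle VU,T_bU\rangle=\langle[T_b,V]U,\widetilde PU\rangle-\langle T_bU,[\widetilde P,V]U\rangle .
\]
Now apply \eqref{eq:comm} and $\norm{\widetilde PU}_W+\norm{T_bU}_W\lsm KR_K$.
\end{proof}

We turn to the low frequencies. Let $\frac14\le t\le1$, so that $\mu\sim1$. For fixed $L$, the function $f=U_{\le L}$ solves
\begin{equation}\label{eq:f}
i\partial_tf=\mathcal Lf+\mu G,
\end{equation}
where
\[
\mathcal Lf:=-\tfrac12\Delta f+\mu V[f]f,\qquad G:=[P_{\le L},V]U+(V-V[f])f .
\]
Its energy density is $e=\frac12(|\nabla f|^2+\mu V[f]|f|^2)$. For a real function $\Phi$, the derivative of $\int\Phi e$ with respect to $f$ in the direction $\eta$ is $\re\int\overline{g_\Phi}\,\eta$, where
\begin{equation}\label{eq:g}
g_\Phi:=-\nabla\cdot(\Phi\nabla f)+\mu Qf,\qquad Q:=\Phi V[f]+w*(\Phi|f|^2).
\end{equation}

\begin{lem}[Energy exchanged across a cutoff]\label{lem:source}
Let $K\le L<2K$ with $K$ dyadic, and suppose that $\norm f_Y\lsm K$. If $\Phi$ is real and bounded, with spectrum in $|\xi|\le\kappa K$, then
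\[
\Big|\im\int\overline{g_\Phi}\,G\dd x\Big|\lsm\norm\Phi_\infty K^3R_K^2 .
\]
\end{lem}
\begin{proof}
Normalize $\norm\Phi_\infty=1$, so that $|\nabla\Phi|\lsm K$ and $|Q|\lsm K^2$. Write
\[
g=g_\Phi,\qquad h=U_{>L},\qquad f^\flat=U_{\le2^{-10}K},\qquad f^\sharp=f-f^\flat .
\]
By \eqref{eq:R}, \eqref{eq:Ruse} and \eqref{eq:g},
\begin{equation}\label{eq:basic}
\norm{f^\sharp}_W+\norm h_{W[f]}\lsm KR_K,\qquad W[g]\lsm K^4W[f].
\end{equation}

\emph{Step 1: we show that $\norm{g_{>K/8}}_W\lsm K^3R_K$.} By considering spectra,
\[
g_{>K/8}=P_{>K/8}\big(-\nabla\cdot(\Phi\nabla f^\sharp)+\mu Qf^\sharp+\mu Q_{>K/64}f^\flat\big).
\]
The first two terms are $O(K^2\norm{f^\sharp}_W)$ in $L^2(W)$. For the third, put $w'=P_{\le32K}P_{>K/512}w$ and $\rho=|f|^2-|f^\flat|^2$. Then
\[
Q_{>K/64}=P_{>K/64}\big(\Phi\,(w'*\rho)+w'*(\Phi\rho)\big),\qquad|w'|\lsm K^{\gamma-d}\theta_K,\qquad|\rho|\lsm\norm f_\infty|f^\sharp| .
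\]
So \eqref{eq:Ybern} gives $\norm{Q_{>K/64}f^\flat}_W\lsm K^{\gamma-d}\norm f_\infty^2\norm{f^\sharp}_W\lsm K^2\norm{f^\sharp}_W$. The claim now follows from \eqref{eq:basic}.

\emph{Step 2: the commutator in $G$.} Its pairing with $g_{>K/8}$ is $O(K^3R_K^2)$, by Step 1 and \eqref{eq:comm}. For $g'=g_{\le K/8}$ we have $P_{\le L}g'=g'$, and hence
\[
\langle[P_{\le L},V]U,g'\rangle=\langle Vh,g'\rangle=\sum_{H\ge K}\langle V_{>H/16}\,h_H,g'\rangle .
\]
By \eqref{eq:Vhigh}, \eqref{eq:basic} and \eqref{eq:Ruse}, this is bounded by
\[
C\sum_{H\ge K}H^{-1}\norm{U_H}_W\norm{U_{>H/128}}_{W[g']}\lsm K^3R_K^2 .
\]

\emph{Step 3: the real potential in $G$.} Since $Q$ and $V-V[f]$ are real,
\[
\im\int\bar g\,(V-V[f])f=-\int\Phi\,\jj[f]\cdot\nabla w*(\rho_1+\rho_2),
\]
where $\rho_1=|h|^2+2\re(h\overline{f^\sharp})$ and $\rho_2=2\re(h\overline{f^\flat})$. As $k*|\jj[f]|\lsm KW[f]$, the term with $\rho_1$ is at most $CK(\norm h_{W[f]}^2+\norm{f^\sharp}_W^2)\lsm K^3R_K^2$. The spectrum of $\rho_2$ lies in $|\xi|\ge K/2$, so in the other term we may replace $\jj[f]$ by $\jj[f]-\jj[f^\flat]$. This difference is bounded by $|f^\sharp||\nabla f|+|\nabla f^\sharp||f^\flat|$. By \eqref{eq:cross}, the term with $\rho_2$ is therefore at most $CK\norm h_{W[f]}\norm{f^\sharp}_W\lsm K^3R_K^2$.
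\end{proof}

\subsection{Interaction estimates}
In this subsection and the next we work under the following hypothesis.

\begin{assu}\label{assu}
$N$ is sufficiently large in terms of $d$ and $\gamma$, $J\subset[\frac14,1]$ is a compact interval, and for all $t\in J$,
\[
\norm{\nabla U_{\le N}}_2^2+D(U_{\le N})\le N^{2-s},\qquad\norm{U_{>N}}_{\dot H^s}^2\le N^s .
\]
\end{assu}

Note that $\norm{U_{>N}}_2\le1$. Put $N_1=N^{1-s/8}$, so that $N^{2-s}\le N_1^{2-s/2}$. We claim that for $L\ge N_1$,
\begin{equation}\label{eq:apriori}
\norm{U_{>L}}_2^2\lsm L^{-s/2},\qquad\norm{\nabla U_{\le L}}_2^2+D(U_{\le L})+\norm{U_{\le L}}_Y^2\lsm L^{2-s/2}.
\end{equation}
Indeed, split $U=U_{\le N}+U_{>N}$. The $L^2$ and gradient bounds follow from Plancherel's theorem. Lemma \ref{lem:pot} gives $D(P_{\le L}U_{\le N})\lsm D(U_{\le N})$, and $D(g)\le\norm g_Y^2\norm g_2^2\lsm1+\norm{\nabla g}_2^2$ for $g=P_{\le L}U_{>N}$. The bound in $Y$ is then \eqref{eq:Yenergy} with $R=1$.

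Let $\nu=s/8$, $\omega=|x|^{\nu-1}$ and $\Omega[g]=|x|^{\nu-3}*|g|^2$. We have $k\le|x|^{\nu-3}$ for $|x|\le1$ and $k\le w$ for $|x|\ge1$. So \eqref{eq:far}, with the same splitting of $U$, gives
\begin{equation}\label{eq:nearfar}
W[g]\lsm\Omega[g]+N_1^{1-s/4}\qquad\text{for }g=U\text{ and for }g=U_{\le L},\ L>0.
\end{equation}

The quantities to be estimated are
\[
m_K:=\sup_{t\in J}\norm{U_K(t)}_2^2,\qquad B_K:=K\int_JR_K^2\dd t .
\]
The function $h=U_K$ solves $i\partial_th+\frac12\Delta h=\mu Vh+\mu\mathcal C$ with $\mathcal C=[P_K,V]U$. Therefore
\begin{equation}\label{eq:laws}
\partial_t|h|^2+\nabla\cdot\jj[h]=r^0_K,\qquad
\partial_t\jj[h]+\nabla\cdot\re(\nabla\bar h\otimes\nabla h)-\tfrac14\nabla\Delta|h|^2=r_K,
\end{equation}
where $r_K^0=2\mu\im(\bar h\mathcal C)$ and $r_K=\mu\re(\bar{\mathcal C}\nabla h-\bar h\nabla\mathcal C)-\mu|h|^2\nabla V$. We have $\nabla\mathcal C=[\nabla P_K,V]U-h\nabla V$ and $\norm h_W\le KR_K$. Hence \eqref{eq:Vlip} and \eqref{eq:comm} give
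\begin{equation}\label{eq:r}
\norm{r^0_K}_{L^1(J\times\R^d)}\lsm B_K,\qquad\norm{r_K}_{L^1(J\times\R^d)}\lsm KB_K .
\end{equation}

Our Morawetz weight is
\[
a_K(x):=\int_0^K\lambda^{\nu-1}\langle x\rangle_\lambda\dd\lambda,\qquad\langle x\rangle_\lambda:=\sqrt{\lambda^2+|x|^2}.
\]
The eigenvalues of $\nabla^2\langle x\rangle_\lambda$ lie between $\lambda^2\langle x\rangle_\lambda^{-3}$ and $\langle x\rangle_\lambda^{-1}$, and $\Delta^2\langle x\rangle_\lambda\le0$ because $d\ge3$. Integration in $\lambda$ yields
\begin{equation}\label{eq:a}
|\nabla a_K|\lsm K^\nu,\qquad|\nabla^2a_K|\lsm\omega,\qquad\nabla^2a_K\ge(c\,\omega-CK^{\nu-1})\mathrm{Id},\qquad\Delta^2a_K\le0 .
\end{equation}
The identities below may be derived for each smooth weight $\langle x\rangle_\lambda$ and then integrated in $\lambda$.

\begin{lem}[Two dyadic pieces]\label{lem:hh}
For dyadic $H\le K$,
\[
\int_J\norm{U_K}_{\Omega[U_H]}^2\dd t\lsm H^2K^{\nu-1}\big(m_Km_H+m_KB_H+m_HB_K\big).
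\]
\end{lem}
\begin{proof}
Put $F(x,y)=U_K(x)U_H(y)$ and $\nabla_-=\nabla_x-\nabla_y$, and consider
\[
\mathcal Q=\iint\nabla a_K(x-y)\cdot\big(\jj[U_K](x)|U_H(y)|^2-|U_K(x)|^2\,\jj[U_H](y)\big)\dd x\dd y.
\]
Then $|\mathcal Q|\lsm K^{1+\nu}m_Km_H$. By \eqref{eq:laws}, the derivative of $\mathcal Q$ equals
\[
\iint\Big(\nabla^2a_K(x-y)\big(\nabla_-F,\overline{\nabla_-F}\big)-\Delta^2a_K(x-y)|F|^2\Big)\dd x\dd y
\]
plus four terms, each containing one of $r_K,r_K^0,r_H,r_H^0$. Using \eqref{eq:r}, \eqref{eq:a} and $|J|\le1$, we find
\[
\int_J\norm{\nabla_-F}_{\omega(x-y)}^2\dd t\lsm K^{1+\nu}\big(m_Km_H+m_KB_H+m_HB_K\big).
\]
It remains to check that $\norm{U_K}_{\Omega[U_H]}\lsm\frac HK\norm{\nabla_-F}_{\omega(x-y)}$. If $K/H$ is bounded, this is \eqref{eq:hardy} in the variable $x-y$, with $x+y$ fixed. If $K/H$ is large, Lemma \ref{lem:weight} in each variable gives $\norm{\nabla_-F}_{\omega(x-y)}\gtrsim K\norm F_{\omega(x-y)}$, while \eqref{eq:hardy} in $y$ gives $\norm{U_K}_{\Omega[U_H]}\lsm H\norm F_{\omega(x-y)}$.
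\end{proof}

This lemma cannot be summed over low frequencies $H$, where neither $m_H$ nor $B_H$ is small. There we use the energy density in place of the mass density.

\begin{lem}[A dyadic piece against the low frequencies]\label{lem:hl}
There is a dyadic constant $C_1$ such that, for dyadic $L\ge N_1$ and $K\ge C_1L$,
\[
\int_J\norm{U_K}_{\Omega[U_{\le L}]}^2\dd t\lsm L^2K^{\nu-1}\big(L^{-s/2}(m_K+B_K)+m_KB_L\big).
\]
\end{lem}
\begin{proof}
Let $h=U_K$ and $f=U_{\le L}$, with energy density $e$ as above. Fix a radial Schwartz function $\phi\ge0$ with integral one and spectrum in $|\xi|\le\kappa$, and put $\phi_L=L^d\phi(L\,\cdot)$. Define
\[
\tilde a=a_K*\phi_L,\qquad\tilde\omega=\omega*\phi_L,\qquad\Phi(t,y)=\int\nabla\tilde a(x-y)\cdot\jj[h](t,x)\dd x .
\]
Then $\Phi$ has spectrum in $|\xi|\le\kappa L$. By \eqref{eq:laws} and \eqref{eq:a},
\begin{equation}\label{eq:Phi}
\begin{gathered}
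|\Phi|\lsm K^{1+\nu}m_K,\qquad|\nabla\Phi|\lsm\varpi:=\tilde\omega*|\jj[h]|,\\
\partial_t\Phi\ge c\,\tilde\omega*|\nabla h|^2-CK^{1+\nu}m_K-CK^\nu\norm{r_K(t)}_1 .
\end{gathered}
\end{equation}
By \eqref{eq:f} and \eqref{eq:g},
\begin{equation}\label{eq:dPhie}
\frac{\mathrm d}{\mathrm dt}\int\Phi e=\int e\,\partial_t\Phi+\frac{\mu'}2\int\Phi V[f]|f|^2+\im\int\overline{g_\Phi}\,\mathcal Lf+\mu\im\int\overline{g_\Phi}\,G .
\end{equation}

The third term is the energy flux. We claim that
\begin{equation}\label{eq:flux}
\Big|\im\int\overline{g_\Phi}\,\mathcal Lf\Big|\lsm L\int\varpi e .
\end{equation}
Write $g_\Phi=2\Phi\mathcal Lf-\nabla\Phi\cdot\nabla f+\mu\Gamma f$, where $\Gamma=w*(\Phi|f|^2)-\Phi V[f]$. Since $\im(\bar f\mathcal Lf)=-\frac12\nabla\cdot\jj[f]$,
\[
\im\int\overline{g_\Phi}\,\mathcal Lf=-\im\int\nabla\Phi\cdot\nabla\bar f\,\mathcal Lf+\frac\mu2\int\nabla\Gamma\cdot\jj[f].
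\]
The function $\varpi$ is a Riesz weight, unless it vanishes. So the pointwise inequality
\[
|\Phi(y)-\Phi(z)|\lsm|y-z|\big(\M\nabla\Phi(y)+\M\nabla\Phi(z)\big)
\]
and \eqref{eq:A1} show that $|\nabla\Gamma|\lsm\varpi V[f]+w*(\varpi|f|^2)$. The left side of \eqref{eq:flux} is thus bounded by a multiple of
\[
\int\varpi\Big(|\nabla f||\Delta f|+V[f]|f||\nabla f|+|f|^2\,w*(|f||\nabla f|)\Big).
\]
We have $\norm{\Delta f}_\varpi\lsm L\norm{\nabla f}_\varpi$ and $w*(|f||\nabla f|)\lsm LV[f]$ by Lemma \ref{lem:weight}, and $V[f]^{1/2}\lsm L$ by \eqref{eq:apriori}. This proves \eqref{eq:flux}.

The function $\tilde\omega*e$ is also a Riesz weight, so
\[
L\int\varpi e\le L\norm h_{\tilde\omega*e}\norm{\nabla h}_{\tilde\omega*e}\lsm\frac LK\norm{\nabla h}_{\tilde\omega*e}^2 .
\]
For $C_1$ large, this is absorbed by the positive term $c\norm{\nabla h}^2_{\tilde\omega*e}$ in $\int e\,\partial_t\Phi$. Now integrate \eqref{eq:dPhie} over $J$. We use \eqref{eq:Phi}, \eqref{eq:r}, the bound $\int e\lsm L^{2-s/2}$, and Lemma \ref{lem:source} for the last term. The result is
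\[
K^2\int_J\norm h_{\tilde\omega*e}^2\dd t\lsm K^{1+\nu}\big(L^{2-s/2}(m_K+B_K)+m_KL^2B_L\big).
\]
Finally, $\omega*\theta_L\lsm(|x|+L^{-1})^{\nu-1}\lsm\tilde\omega$. Hence \eqref{eq:hardy} gives
\[
\Omega[f]\lsm\omega*|\nabla f|^2\lsm\omega*\theta_L*|\nabla f|^2\lsm\tilde\omega*e,
\]
and the lemma follows.
\end{proof}

\subsection{Almost conservation at high frequency}
Define
\[
\psi_N(r):=r^{2s}\min\big\{(r/N)^{2-2s},(N/r)^{s/8}\big\},\qquad\K_N(f):=\int\psi_N(|\xi|)|\widehat f(\xi)|^2\dd\xi .
\]

\begin{prop}\label{prop:key}
Under Assumption \ref{assu},
\[
\sum_{K\ge N/2}K^{2s}B_K\lsm N^{-s/8}\,\overline\K,\qquad\overline\K:=\frac1{|J|}\int_J\K_N(U(t))\dd t .
\]
\end{prop}
\begin{proof}
Put $N_2=N^{1-s/16}$, $C_2=C_1/\kappa$, and $Z_L=\sum_{H\ge L}(m_H+B_H)$. As $N$ is large, $N_2/N_1$ and $N/N_2$ exceed any fixed constant. In particular, \eqref{eq:apriori} gives $m_H\lsm H^{-s/2}$ for all $H\ge N_2/C_2$. All the sums below are finite because $U$ is Schwartz.

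\emph{Step 1: a linear recursion.} We show that
\begin{equation}\label{eq:rec}
B_K\lsm K^{-s/4}Z_{K/C_2}\qquad(K\ge N_2).
\end{equation}
Let $H\ge\kappa N_2$ and $L=H/C_1$. By \eqref{eq:nearfar} and Lemma \ref{lem:weight}(2),
\[
W\lsm H^{1-s/4}+\Omega[U_{\le L}]+\sum_{H'>L}\Omega[U_{H'}].
\]
Apply Lemmas \ref{lem:hh} and \ref{lem:hl}, and in each product containing a factor $m$, bound one such factor by $CH^{-s/2}$. Since $\nu-\frac s2<-\frac s4$, this gives
\begin{equation}\label{eq:X}
\int_J\norm{U_H}_W^2\dd t\lsm H^{1-s/4}m_H+\sum_{H'\ge L}H^{2-s/2}(H')^{\nu-1}Z_L\lsm H^{1-s/4}Z_{H/C_1}.
\end{equation}
By Minkowski's inequality, the sum in \eqref{eq:R} therefore contributes $O(K^{-s/4}Z_{K/C_2})$ to $B_K$.

By Lemma \ref{lem:weight}(2), the last term in \eqref{eq:R} contributes at most
\[
CK^{-1}\sum_{H>\kappa K}\int_J\norm{U_H}_{W[U_{\le K/\kappa}]}^2\dd t .
\]
The boundedly many terms with $H<C_2K$ are covered by \eqref{eq:X}. For $H\ge C_2K$, by \eqref{eq:nearfar} and Lemma \ref{lem:hl}, the integral is at most
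\[
CK^{1-s/4}m_H+CK^{2-s/2}H^{\nu-1}\big(m_H+B_H+B_{K/\kappa}\big).
\]
Summing in $H$ completes the proof of \eqref{eq:rec}.

\emph{Step 2: a crude bound at the bottom.} We show that
\begin{equation}\label{eq:base}
B_K\lsm N^5\,\overline\K+Z_{N/C_1}\qquad(N_2/C_2\le K<N_2).
\end{equation}
By \eqref{eq:X}, the terms $H\ge N$ in \eqref{eq:R} contribute $O(Z_{N/C_1})$. By \eqref{eq:Ybern} and \eqref{eq:apriori}, we have $W[U_{\le K/\kappa}]\lsm W[U_{\le N}]\lsm N^3$. For $H<N$ it follows that
\[
\norm{U_H}_W^2\lsm N^3\norm{U_H}_2^2+\norm{W[U_H]}_\infty\norm{U_{>N}}_2^2\lsm N^3\norm{U_H}_2^2 .
\]
So the remaining terms contribute at most $CN^3\int_J\sum_{H\ge1}\norm{U_H}_2^2\dd t$. This is $O(N^5\,\overline\K)$, because $\psi_N\ge N^{-2}$ on $[1,\infty)$ and $|J|\le1$.

\emph{Step 3: summation.} Choose $t_0\in J$ with $\K_N(U(t_0))\le\overline\K$. By \eqref{eq:laws} and \eqref{eq:r},
\[
m_H\lsm\norm{U_H(t_0)}_2^2+B_H .
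\]
Let $\sigma_K=K^{2s}\min\{1,(K/N)^{200/s}\}$ and $T=\sum_{K\ge N_2}\sigma_KB_K$. The ratios of consecutive terms of $\sigma_KK^{-s/4}$ lie in a fixed compact subset of $(1,\infty)$. Thus \eqref{eq:rec} and an exchange of summations give
\[
T\lsm\sum_{H\ge N_2/C_2}\sigma_HH^{-s/4}\big(\norm{U_H(t_0)}_2^2+B_H\big).
\]
In this range $\sigma_HH^{-s/4}\lsm N^{-s/8}\psi_N(H)$, so the first terms add up to $O(N^{-s/8}\,\overline\K)$. The terms $B_H$ with $H\ge N_2$ add up to $O(N^{-s/8}T)$. For the boundedly many $H<N_2$ we use $\sigma_H\le N^{-11}$, the bound \eqref{eq:base}, and $Z_{N/C_1}\lsm\overline\K+T$. Altogether $T\lsm N^{-s/8}(\overline\K+T)$. Since $N$ is large, the proposition follows.
\end{proof}

\subsection{Energy estimate towards the origin}
Fix a smooth function $\beta$ on $(0,\infty)$ with $\beta'>0$, such that
\[
\beta(r)=r^{2-2s}\quad(r\le2),\qquad\beta(r)=10-r^{-s/8}\quad(r\ge4).
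\]
Let $\alpha=\max\{\frac12,\frac s{1-s}\}\in[\frac12,1)$. Given $N_0$, put $\Lambda=\Lambda(t)=N_0t^{-\alpha}$ and define
\begin{equation}\label{eq:E}
\E(t):=\frac12\int|\xi|^{2s}\beta\Big(\frac{|\xi|}{\Lambda}\Big)|\widehat U(t,\xi)|^2\dd\xi+\frac12\Lambda^{2s-2}t^{-2s}D\big(U_{\le\Lambda}(t)\big).
\end{equation}

\begin{prop}[A priori estimate]\label{prop:energy}
There is $C_0=C_0(d,\gamma)$ with the following property. If $A\ge1$, $N_0\ge C_0A^{1/s}$ and $\E(1)\le A$, then
\[
\sup_{0<t\le1}\E(t)\le2A,\qquad\int_0^1\K_{\Lambda(t)}(U(t))\frac{\mathrm dt}t\lsm A .
\]
\end{prop}
\begin{proof}
It suffices to show, for each $n\ge0$, that $\E(4^{-n})\le A$ implies $\E\le2A$ on $[4^{-n-1},4^{-n}]$ and
\begin{equation}\label{eq:mono}
\E(4^{-n-1})+c\int_{4^{-n-1}}^{4^{-n}}\K_\Lambda(U)\frac{\mathrm dt}t\le\E(4^{-n}).
\end{equation}
The scaling \eqref{eq:scale} with $\lambda=2^{-n}$ preserves $\E$ and $\K_\Lambda(U)$, provided that $N_0$ is replaced by $N=2^{(2\alpha-1)n}N_0\ge N_0$. So we may assume that $n=0$ and $\Lambda=Nt^{-\alpha}\in[N,4N]$.

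Suppose that $\E\le3A$ on $J=[\tau,1]\subset[\frac14,1]$. Then on $J$,
\[
\norm{\nabla U_{\le N}}_2^2+D(U_{\le\Lambda})\lsm AN^{2-2s},\qquad\norm{U_{>N}}_{\dot H^s}^2\lsm A .
\]
Also $D(U_{\le\Lambda}-U_{\le N})\lsm N^{2-2s}(AN^{-2s})^2\le N^{2-2s}$, by \eqref{eq:Ybern}. Hence Assumption \ref{assu} holds when $C_0$ is large. We split $\E'$ into the part which comes from $\partial_tU$ and the part which comes from the explicit dependence on $t$.

\emph{The part which comes from $\partial_tU$.} Let $e$ be the energy density of $f=U_{\le\Lambda}$. Then
\[
\E=\Lambda^{2s-2}\int e+\tfrac12\langle T_qU,U\rangle,\qquad q=|\xi|^{2s}\beta(|\xi|/\Lambda)-\Lambda^{2s-2}|\xi|^2\chi(|\xi|/\Lambda)^2 .
\]
For the first summand we use \eqref{eq:f} with $L$ frozen at the value $\Lambda(t)$. When $\Phi=1$ we have $g_\Phi=2\mathcal Lf$, so only $G$ contributes, and Lemma \ref{lem:source} applies. The symbol $q$ vanishes for $|\xi|\le\Lambda$, and the symbol of $K^{-2s}T_qP_K$ is adapted to $K$. So \eqref{eq:quad} applies to each dyadic piece of the second summand. This part of $\E'$ is therefore
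\[
O\Big(\sum_{K\ge N/2}K^{2s+1}R_K^2\Big).
\]

\emph{The explicit part.} We have $t\partial_t[\beta(|\xi|/\Lambda)]=\alpha r\beta'(r)$ at $r=|\xi|/\Lambda$, and $r\beta'(r)\sim\min\{r^{2-2s},r^{-s/8}\}$. So the first term of \eqref{eq:E} contributes at least $c\K_N(U)$. The factor $\Lambda^{2s-2}t^{-2s}$ is nondecreasing in $t$, by the choice of $\alpha$.

There remains the derivative of the cutoff, which is
\[
2\mu\Lambda^{2s-2}\re\langle V[f]f,\dot f\rangle,\qquad\dot f:=(\partial_tP_{\le\Lambda})U .
\]
The spectrum of $\dot f$ lies in $\Lambda\le|\xi|\le2\Lambda$. So we may subtract $V[f_1]f_1$ from $V[f]f$, where $f_1=f_{\le\Lambda/16}$. Each of the resulting terms contains a factor $f-f_1$. By the Cauchy--Schwarz inequality, \eqref{eq:cross} and \eqref{eq:apriori}, the expression is at most
\[
CN^{2s-2}\norm f_Y^2\norm{f-f_1}_2\norm{\dot f}_2\lsm N^{-s/2}\K_N(U),
\]
which is absorbed by $c\K_N(U)$.

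We integrate over $J$ and apply Proposition \ref{prop:key}. This yields
\[
\E(\tau)+c\int_J\K_N(U)\dd t\le\E(1)+CN^{-s/8}\frac1{|J|}\int_J\K_N(U)\dd t .
\]
Since $\K_N(U)\lsm\E\le3A$ on $J$, we get $\E(\tau)\le2A$. By continuity, $\E\le2A$ on all of $[\frac14,1]$. For $J=[\frac14,1]$, the last term is absorbed into the left side, and this is \eqref{eq:mono}.
\end{proof}

\subsection{The spacetime bound}\label{sec:size}
From now on $\gamma\ge\frac43$. Equivalently $s\le\frac13$, so that $\alpha=\frac12$ and $s\le\frac\gamma4$.

\begin{prop}\label{prop:size}
If $A\ge1$ and $\norm{U(1)}_{\dot H^s}^2\le A$, then $\int_0^1t^{-2s}\norm{U(t)}_Y^2\dd t\lsm A^{5/s^2}$.
\end{prop}
\begin{proof}
Take $N_0=N=CA^{1/s}$ with $C$ large. By Lemma \ref{lem:pot}, $D(U_{\le N}(1))\lsm N^{\gamma-4s}A^2$. Hence $\E(1)\lsm A+N^{-4s}A^2\lsm A$, with constants independent of $C$, and Proposition \ref{prop:energy} applies.

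Let $U^n$ be the rescaling \eqref{eq:scale} of $U$ with $\lambda=2^{-n}$, and let $J=[\frac14,1]$. As in the preceding proof, each $U^n$ satisfies Assumption \ref{assu} on $J$, now with the same $N$. Put
\[
y_n=\int_J\norm{U^n}_Y^2\dd t,\qquad\delta_n=\int_J\int\min\{|\xi|^2,1\}|\widehat{U^n}|^2\dd\xi\dd t .
\]
Proposition \ref{prop:energy} gives $\sum_n\delta_n\lsm AN^2$, and we have to bound $\sum_ny_n$.

\emph{Step 1: bounds on one interval.} We claim that
\begin{equation}\label{eq:one}
\int_J\norm{V[U^n]U^n}_2\dd t\lsm N^2,\qquad y_n\lsm N^2\min\{1,\delta_n^s\}.
\end{equation}
Write $f=U^n_{\le N}$, $h=U^n_{>N}$ and $V=V[U^n]$. Then $\norm h_2\le1$ and
\[
\int V|f|^2\lsm D(f)+\norm f_Y^2\norm h_2^2\lsm N^2 .
\]
So $\norm{VU^n}_2\lsm\norm V_\infty+N\norm V_\infty^{1/2}$, and \eqref{eq:Yinterp} gives
\[
\norm{VU^n}_2+\norm V_\infty\lsm N^2+\norm h_{2^*}^{2-2s}.
\]
Let $I\subset J$ have length at most $N^{-2}$. By the Strichartz estimate, $z=\norm h_{L^2(I;L^{2^*})}$ satisfies $z\lsm1+N^{-2s}z^{2-2s}$, and a continuity argument shows that $z\lsm1$. Summing over such intervals, we get $\int_J\norm h_{2^*}^2\dd t\lsm N^2$. This proves the first bound in \eqref{eq:one}, and also $y_n\lsm N^2$.

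If $\delta_n\le1$, then \eqref{eq:Yinterp} and H\"older's inequality give $\int_J\norm h_Y^2\lsm N^2\delta_n^s$. Moreover, \eqref{eq:Yenergy} with $R=\delta_n^{-1/(1+s)}$ gives $\int_J\norm f_Y^2\lsm N^2\delta_n^{(1-s)/(1+s)}\le N^2\delta_n^s$. This proves \eqref{eq:one}.

\emph{Step 2: a recursion between intervals.} Let $\norm f_\HH=\norm{\min\{|\xi|^{2/5},1\}\widehat f}_2$, which is a norm on $\dot H^{2/5}+L^2$. By Lemma \ref{lem:mult}, \eqref{eq:Ybern} and \eqref{eq:linloc},
\[
\norm{V[f]f}_\HH\lsm\norm f_Y^2\norm f_\HH,\qquad\norm{S(t)f}_{L^2(J;Y)}\lsm\norm f_\HH .
\]
Put $\ell_n=\norm{U^n(1)}_\HH$ and $b_n=\int_J\norm{V[U^n]U^n}_\HH\dd t$. Duhamel's formula gives
\begin{equation}\label{eq:duh}
y_n^{1/2}\lsm\ell_n+b_n,\qquad b_n\lsm y_n(\ell_n+b_n).
\end{equation}
By scaling,
\[
\ell_{n+1}=2^s\big\|\min\{(|\xi|/2)^{2/5},1\}\widehat{U^n}(\tfrac14)\big\|_2\le2^{s-2/5}\norm{U^n(\tfrac14)}_\HH+2\norm{\widehat{U^n}(\tfrac14)}_{L^2(|\xi|>1)} .
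\]
Both norms on the right are preserved by the free flow, so they vary by $O(b_n)$ over $J$. The second one is $O(\delta_n^{1/2})$ at some time in $J$. Therefore
\begin{equation}\label{eq:ell}
\ell_{n+1}\le2^{s-2/5}\ell_n+C\big(\delta_n^{1/2}+b_n\big).
\end{equation}

\emph{Step 3: summation.} Fix a small constant $\eta=\eta(d,\gamma)$, and let $\mathcal B=\{n:y_n>\eta\}$. By \eqref{eq:one} and the bound on $\sum_n\delta_n$, we have $\#\mathcal B\lsm AN^{2+2/s}$. For $n\in\mathcal B$ we use $b_n+y_n\lsm N^2$. For $n\notin\mathcal B$, \eqref{eq:duh} gives $b_n\lsm\eta\ell_n$ and $y_n\lsm\ell_n^2$. Since $s<\frac25$, the inequality \eqref{eq:ell} becomes
\[
\ell_{n+1}\le\vartheta\ell_n+C\delta_n^{1/2}+CN^2\mathbf 1_{\mathcal B}(n)
\]
with a constant $\vartheta<1$. By Young's inequality and $\ell_0^2\le A$,
\[
\sum_ny_n\lsm\sum_n\ell_n^2+N^2\#\mathcal B\lsm A+\sum_n\delta_n+N^4\#\mathcal B\lsm AN^{6+2/s}\lsm A^{5/s^2}.\qedhere
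\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
First let $u_0$ be Schwartz, and let $U=\TT u$. By \eqref{eq:dict}, $\norm{U(T)}_{\dot H^s}\to\norm{u_0}_{\F\dot H^s}$ as $T\to\infty$. We apply Proposition \ref{prop:size} after rescaling $(0,T]$ to $(0,1]$, and let $T\to\infty$. Together with \eqref{eq:dict} and time reversal, this proves \eqref{eq:main}. By \eqref{eq:gronwall}, the norm $\norm u_{X(\R)}$ is then bounded in terms of $\norm{u_0}_{\F\dot H^s}$ alone.

For general $u_0$, take Schwartz data converging to $u_0$ in $\F\dot H^s$. By Proposition \ref{prop:local}, the corresponding solutions form a Cauchy sequence in $X(\R)$. By \eqref{eq:lwp}, the limit is a global solution with data $u_0$, and it satisfies \eqref{eq:main}. Uniqueness follows from Proposition \ref{prop:local} on compact intervals. By \eqref{eq:lwp}, the derivative of $S(-t)u(t)$ belongs to $L^1(\R;\F\dot H^s)$, so the limits $u_\pm$ exist. Their Lipschitz dependence on $u_0$ follows from Proposition \ref{prop:local} with $I=\R$. \qed

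\appendix
\section{Proof of the $L^2$ scattering for $1<\gamma<\frac43$}

We prove Theorem \ref{thm:L2} for positive times. Here constants may depend on $\norm{u_0}_{L^2\cap\F\dot H^s}$. In this range $s>\frac\gamma4$ and $\alpha=\frac s{1-s}$.

The estimate \eqref{eq:linloc}, Lemma \ref{lem:mult} with $\sigma=0$, and conservation of mass give the usual global $L^2$ theory. In particular, the solution depends continuously on the data in $L^2$, locally uniformly in time, and $\norm u_{L^2([0,1];Y)}\le C(\norm{u_0}_2)$.

Suppose first that $u_0$ is Schwartz. Then \eqref{eq:gronwall} gives $\norm{U(1)}_{H^s}\lsm1$. As $D(f)\lsm\norm f_{H^s}^4$, we have $\E(1)\lsm1$ uniformly in $N_0\ge1$. So Proposition \ref{prop:energy} applies with a fixed $N_0$. Since $\Lambda^{2-2s}\sim t^{-2s}$, it gives
\begin{equation}\label{eq:app}
\int\min\{t^{2s}|\xi|^2,|\xi|^{2s}\}|\widehat U(t,\xi)|^2\dd\xi+D(U(t))\lsm1\qquad(0<t\le1).
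\end{equation}
Here we have used $D(U_{>\Lambda})\lsm\norm{U_{>\Lambda}}_{H^s}^4\lsm1$. By approximation and Fatou's lemma, \eqref{eq:app} holds for every $u_0\in L^2\cap\F\dot H^s$. The decay of $D(u)$ now follows from \eqref{eq:dict}.

We conclude by the argument of Tsutsumi and Yajima \cite{TY}. Let $0<\tau<t\le1$ and $\phi=P_{\le\Lambda(t)}U(t)$. By \eqref{eq:app},
\[
\norm{\nabla\phi}_2\lsm t^{-s},\qquad D(\phi)\lsm1,\qquad\norm{U(t)-\phi}_2\lsm\Lambda(t)^{-s}.
\]
For $r\le t$, the spectrum of $\phi$ lies in $|\xi|\le2\Lambda(r)$, so \eqref{eq:app} gives $|\langle\nabla U(r),\nabla\phi\rangle|\lsm r^{-s}t^{-s}$. By Lemma \ref{lem:pot}, also $|\langle V[U]U,\phi\rangle|\le D(U)^{3/4}D(\phi)^{1/4}\lsm1$. Testing \eqref{eq:U} against $\phi$, we obtain
\[
|\langle U(t)-U(\tau),\phi\rangle|\lsm\int_0^t\big(r^{-s}t^{-s}+r^{-2s}\big)\dd r\lsm t^{1-2s}.
\]
By conservation of mass,
\[
\norm{U(t)-U(\tau)}_2^2=2\re\langle U(t)-U(\tau),U(t)\rangle\lsm t^{1-2s}+\Lambda(t)^{-s}.
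\]
So $U(t)$ converges in $L^2$ as $t\to0$, and hence so does $S(-t)U(t)=\F^{-1}\overline{S(-1/t)u(1/t)}$. This proves Theorem \ref{thm:L2}. \qed

\end{document}
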